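# Error terms in subgroup growth and zeta functions of soluble groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Given a finitely generated group $G$, write $a_n(G)$ for the number of its subgroups of index $n$, and put $s_N(G)=\sum_{n\le N}a_n(G)$. Since the work of Grunewald, Segal and Smith [7], these numbers have been studied through the series

$$\zeta_G(s)=\sum_{n=1}^\infty a_n(G)n^{-s}.$$

Its abscissa of convergence $\alpha(G)$ is less than $+\infty$ exactly when $G$ has polynomial subgroup growth (PSG). By a theorem of Lubotzky, Mann and Segal [10], a finitely generated residually finite group has PSG if and only if it is virtually soluble of finite rank.

For infinite nilpotent $G$, du Sautoy and Grunewald [2] proved that $\alpha(G)$ is rational, that $\zeta_G(s)$ continues meromorphically a little past it, and that

$$s_N(G)\sim c\,N^{\alpha(G)}(\log N)^{b(G)}.\tag{1.1}$$

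Sulca [15] extended their theory to virtually nilpotent groups. Two questions remain: how accurate is (1.1), and for which PSG groups does it hold? Gelman's formula [6] for the Baumslag–Solitar group,

$$\zeta_{BS(1,2)}(s)=(1-2^{1-s})\zeta(s)\zeta(s-1),$$

might suggest that it holds for all of them.

Our first result gives a power saving. It also excludes the further poles near the abscissa that were left possible in [2, §4], and gives the bound on the order of the pole asked for in [2, §5].

THEOREM 1.1. *Let $G$ be a finitely generated infinite virtually nilpotent group. There is $\delta>0$ with the following properties.*

(1) *$\zeta_G(s)$ continues holomorphically to $\Re(s)>\alpha(G)-\delta$, apart from a pole at $\alpha(G)$.*

(2) *For some real polynomial $P$ of degree $b(G)$,*
$$s_N(G)=N^{\alpha(G)}P(\log N)+O(N^{\alpha(G)-\delta}).$$

(3) *If $G$ is nilpotent, then $\delta$ can be chosen, and $b(G)$ bounded, in terms of the Hirsch length alone.*

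The main result is a converse. Every other PSG group violates (1.1) after multiplication by a free abelian group of large rank.

THEOREM 1.2. *Let $G$ be a finitely generated residually finite PSG group which is not virtually nilpotent. There are an integer $D\ge2$ and a number $0<\beta\le1$ such that the following hold for all large $k$.*

(1) *The abscissa $\alpha=\alpha(G\times\mathbb Z^k)$ equals $k+D-1+\beta$.*

(2) *$\zeta_{G\times\mathbb Z^k}(s)$ has no meromorphic continuation to any neighbourhood of $\alpha$.*

(3) *Either $s_N(G\times\mathbb Z^k)\ll N^\alpha e^{-c\sqrt{\log N}}$ for some $c>0$, or $s_N(G\times\mathbb Z^k)> N^\alpha e^{\sqrt{\log N}}$ for infinitely many $N$.*

COROLLARY 1.3. *For a finitely generated residually finite PSG group $G$ the following are equivalent:*

(1) *$G$ is virtually nilpotent;*

(2) *for infinitely many $k$, $\zeta_{G\times\mathbb Z^k}(s)$ is meromorphic near its abscissa;*

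(3) *for infinitely many $k$, $G\times\mathbb Z^k$ satisfies (1.1) with some $c>0$.*

The example $BS(1,2)$ shows that the factor $\mathbb Z^k$ cannot be omitted.

The rationality of the abscissa, by contrast, extends to many groups for which (1.1) fails. A group $G$ as in Theorem 1.2 has a subgroup of finite index $G_0$ with a nilpotent normal subgroup $U$ such that $G_0/U\cong\mathbb Z^r$. Let $K$ be the number field generated by the eigenvalues of $\mathbb Z^r$ on $U^{\rm ab}\otimes\mathbb Q$.

THEOREM 1.4. *If $K/\mathbb Q$ is abelian, then $\beta=1$. Thus $\alpha(G\times\mathbb Z^k)$ is an integer for all large $k$. Moreover the first alternative in Theorem 1.2(3) holds.*

For some groups no extra factor is needed.

THEOREM 1.5. *Let $G=M\rtimes\mathbb Z^r$ be finitely generated, with $M$ torsion-free abelian of finite rank $n$. Suppose that the action of $\mathbb Z^r$ has infinite image and is diagonalisable over an abelian extension of $\mathbb Q$. If $r=1$, suppose also that no nonzero element of $\mathbb Z$ acts as a scalar. Then*
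$$\alpha(G)=n+r,\qquad s_N(G)\ll N^{n+r}e^{-c\sqrt{\log N}}$$
*for some $c>0$, and $\zeta_G(s)$ has no meromorphic continuation to any neighbourhood of $n+r$.*

For example, $\mathbb Z^2\rtimes_A\mathbb Z$ has abscissa $3$ and violates (1.1) for every hyperbolic $A\in{\rm SL}_2(\mathbb Z)$. So does $BS(1,2)\times\mathbb Z$.

Theorem 1.1 is the easier part of the paper. It applies the standard factorisation method (see [1]) to the explicit formula of [2]. The finiteness of the set of abscissae for a given Hirsch length is already in [3]; see [16] for further results on these numbers.

For the other theorems, we show that $\zeta_{G\times\mathbb Z^k}$ is governed by the primes dividing the torsion in the first homology of subgroups of $G$. Many such primes occur together when the numbers $p-1$ have only small prime factors. This use of smooth shifted primes goes back to Erdős [4]. Shalev [14] studied the different invariant $\limsup\log a_n(G)/\log n$ for certain metabelian groups.

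Theorems 1.1 and 1.2 use only published results. Theorems 1.4 and 1.5 also use a bilinear estimate from a recent preprint of OpenAI [13], which is stated in Section 3. We do not settle whether $\alpha(G)$ is rational for every PSG group.

### Notation

$P^+(n)$ is the largest prime factor of $n$.

$X'$ and $X^{\rm ab}$ are the derived group and the abelianisation of $X$.

A group has rank at most $\rho$ if each finitely generated subgroup has $\rho$ generators.

In Sections 4 and 5, $C$ denotes a constant depending only on $G$, which may change from line to line.

## 2. Error terms for Euler products of cone integrals

Let $f_0,g_0,\dots,f_l,g_l$ be nonzero polynomials over $\mathbb Q$ in $d$ variables. The *cone integral* $Z(s,p)$ is the integral of $|f_0|^s|g_0|$ over the subset of $\mathbb Z_p^d$ on which $|g_j|\le|f_j|$ for $1\le j\le l$. As in [2], $Z(s)$ is the product of these series in $p^{-s}$, each normalised to have constant term $1$.

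THEOREM 2.1. *Suppose that infinitely many local factors are nonconstant, and let $\alpha$ be the abscissa of $Z(s)$. There are $\delta>0$, number fields $K_1,\dots,K_w$ with $w\ge1$, and positive integers $A_i,B_i$ with $A_i\alpha+B_i=1$, such that*
$$Z(s)=H(s)\prod_{i=1}^w\zeta_{K_i}(A_is+B_i).$$
*Here $H$ is holomorphic and bounded on $\Re(s)>\alpha-\delta$, and $H(\alpha)\neq0$.*

*Proof.* Take a resolution $Y$ of $\prod f_jg_j$, with divisors $E_i$ $(i\in T)$ and numerical data $N_i(f_j),N_i(g_j),\nu_i$ as in [2, §2]. Put $E_I=\bigcap_{i\in I}E_i$ and $E_\emptyset=Y$. Let $\mathcal V$ consist of those $v\in\mathbb N^T$ with $E_{{\rm supp}\,v}\ne\emptyset$ and
$$\sum_iv_iN_i(f_j)\le\sum_iv_iN_i(g_j)\qquad(1\le j\le l).$$
Put $A(v)=\sum v_iN_i(f_0)$ and $B(v)=\sum v_i(N_i(g_0)+\nu_i)$, so that $B(v)\ge|v|:=\sum v_i$. The proof of [2, Lemma 3.1] gives, for almost all $p$,

$$Z(s,p)=\sum_{v\in\mathcal V}(p-1)^{|I|}p^{-d}c_{p,I}\,p^{-(A(v)s+B(v))},\qquad I={\rm supp}\,v.\tag{2.1}$$

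Here $c_{p,I}$ counts the $\mathbb F_p$-points of $Y$ lying on exactly those $E_i$ with $i\in I$.

Each $E_I$ is smooth of dimension $d-|I|$. For a $\mathbb Q$-component $X$ of $E_I$, let $K_X$ be the algebraic closure of $\mathbb Q$ in its function field. The geometric components of $X$ correspond to the embeddings of $K_X$. By Lang–Weil, the coefficient in (2.1) is therefore $l_p(v)+O(p^{-1/2})$, where $l_p(v)$ is the total number of primes of degree one above $p$ in the fields $K_X$. The constant term of (2.1) is $1+O(1/p)$.

The set $\mathcal V$ is a finite union of finitely generated monoids, one for each nonempty $E_I$. Let $\lambda$ be the largest value of $-B/A$ on their generators with $A>0$. For $\sigma>\lambda$ we have $A(v)\sigma+B(v)\gg_\sigma|v|$ on $\mathcal V$. Consequently $(1-B)/A$ attains a maximum $\alpha_0>\lambda$ on $\{v\in\mathcal V:A(v)>0\}$, and does so on a finite set $\mathcal V_0$.

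By the same inequality we can choose $0<\delta<\alpha_0-\lambda$ and $0<\eta\le1/4$ so that, for $\sigma\ge\alpha_0-\delta$, the form $A\sigma+B$ is at least $3/4$ on $\mathcal V_0$ and at least $1+\eta$ on all other $v\in\mathcal V$ with $A(v)>0$. On this half-plane the normalised local factor is
$$1+\sum_{v\in\mathcal V_0}l_p(v)p^{-(A(v)s+B(v))}+O(p^{-1-\eta}).$$
Divide by the Euler factors of $\zeta_{K_X}(A(v)s+B(v))$, for $v\in\mathcal V_0$ and $X$ a component of $E_{{\rm supp}\,v}$. The result is $1+O(p^{-1-\eta})$.

At each of the remaining primes the integral converges for $\Re(s)>\lambda$ (compare [2, Proposition 3.3]). Indeed, on each of finitely many charts, the polynomials and the Jacobian are monomials times functions of constant absolute value. Up to a constant and a power of $p^{-s}$, the integral over a chart is thus a sum of $p^{-(A(v)s+B(v))}$ over the lattice points of a polyhedron. Its recession cone is spanned by one of our monoids, so the sum converges.

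The product $H$ of all the quotients is therefore holomorphic and bounded. None of its factors vanishes at $\alpha_0$, so $H(\alpha_0)\ne0$ and $\alpha=\alpha_0$. $\square$

*Proof of Theorem 1.1.* Let $U$ be a torsion-free nilpotent normal subgroup of finite index in $G$. Then
$$\zeta_G(s)=\sum_{U\le X\le G}|G:X|^{-s}\sum_{B:\ BU=X}|X:B|^{-s}.$$
By [15, Theorem 1], each inner sum is a translate of an Euler product of cone integrals. Its factor at $p\nmid|X:U|$ is nonconstant, by Schur–Zassenhaus applied to $X/U^p$. The leading coefficients at the poles are positive, so Theorem 2.1 proves (1).

Take $\delta<\alpha=\alpha(G)$. The convexity bound for Dedekind zeta functions gives $\zeta_G(s)\ll|s|^\kappa$ on $\Re(s)>\alpha-\delta$, away from the pole. Here $\kappa$ is the largest of the sums $\sum[K_i:\mathbb Q]$ that occur.

Bound the indicator of $[0,1]$ above and below by smooth functions which agree with it outside $[1-\varepsilon,1+\varepsilon]$. Their Mellin transforms are $1/s+O(\varepsilon)$ near $\alpha$, and $O(\varepsilon^{-\kappa-1}|s|^{-\kappa-2})$ in vertical strips. Since $a_n(G)\ge0$, moving the line of integration to $\Re(s)=\alpha-\delta/2$ gives
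$$s_N(G)=\mathop{\rm Res}_{s=\alpha}\frac{\zeta_G(s)N^s}{s}+O\big(\varepsilon N^\alpha(\log N)^{b(G)}+\varepsilon^{-\kappa-1}N^{\alpha-\delta/2}\big).$$
The choice $\varepsilon=N^{-\delta/(2\kappa+4)}$ proves (2), with $\delta/(2\kappa+5)$ in place of $\delta$.

Now let $G$ be nilpotent of Hirsch length $h$. By [2, Theorem 5.1 and Corollary 5.6], there is a Lie ring of rank $h$ whose cone integrals give almost all local factors of $\zeta_G$, and give the correct local abscissa at every prime. In the proof of Theorem 2.1, the numbers $\delta$ and $\kappa\geq w$ depend only on the numerical data and on the numbers of geometric components of the $E_I$. It suffices to show that, for given $h$, finitely many choices of these data cover all Lie rings.

The polynomials of [2, Theorem 5.5] depend polynomially on the $h^3$ structure constants. Take an irreducible subvariety of this parameter space, discard the polynomials that vanish identically on it, and resolve the generic fibre. The resolution spreads out over a dense open subset on which all the data are constant. A divisor $E_i$ may become disconnected in a fibre, but this does not affect (2.1), whose proof is local. Noetherian induction now proves (3). $\square$

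## 3. Smooth shifted primes which split in a number field

Let $K$ be a Galois number field. Call $\theta\in(0,1)$ *admissible for $K$* if, for some $A$ and all large $x$, at least $x(\log x)^{-A}$ primes $p\le x$ split completely in $K$ and satisfy $P^+(p-1)\le x^\theta$.

The following is Erdős's argument [4].

LEMMA 3.1. *Some $\theta<1$ is admissible for $K$.*

*Proof.* Let $\theta\ge1/2$. If $p\le x$ and $P^+(p-1)>x^\theta$, then $p=j\ell+1$ with $\ell$ prime and $j\le x^{1-\theta}$. By the upper bound sieve, the number of such $p$ is
$$\ll\sum_{j\le x^{1-\theta}}\frac{x}{\varphi(j)\log^2x}\ll(1-\theta+o(1))\frac x{\log x}.$$
For $\theta$ near $1$, this is less than half the number of split primes given by Chebotarev's theorem. $\square$

THEOREM 3.2. *If $K/\mathbb Q$ is abelian, every $\theta\in(0,1)$ is admissible for $K$.*

The case $K=\mathbb Q$ is due to OpenAI [12], [13]. Those papers also supply the strategy of replacing primes by rough numbers and then sieving. Our additions are to build a congruence into the weight and to use a level of distribution beyond $1/2$. The rest of this section is needed only for Theorems 1.4 and 1.5.

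Put $L=\log x$, $W=\exp(L^{0.24})$ and $V(y)=\prod_{p\le y}(1-1/p)$. An integer is *rough* if it has no prime factor $\le W$. Fix $0.1<a_1<\dots<a_J<0.2$. The *$i$th band* is the set of primes in $[\exp(L^{a_i}),\exp(2L^{a_i})]$. Let $V_i=\log2+o(1)$ be the sum of their reciprocals, and let $\omega_i(u)$ count those dividing $u$. Put
$$\mathcal W(u)=\prod_{i=1}^J2^{1-\omega_i(u)}\,\omega_i(u)/V_i=O_J(1).$$
We use the following special cases of two results.

PROPOSITION 3.3 ([13, §3], one-sided marked Type II estimate). *Fix $\delta_1,D_*>0$, and let $J$ be large in terms of them. Suppose that $H_1,H_2\ge x^{\delta_1}$ and $H_1H_2\asymp x$. Let $|F|\le1$, with $F(pu)=F(u)$ for every band prime $p$. Then, for any interval $\mathcal I\subset[H_1,2H_1]$ and any coefficients $|c_n|\le1$ supported on rough $n\in[H_2,2H_2]$,*
$$\sum_{m\in\mathcal I}\sum_n\Big(1_{m\ \rm prime}-\frac{1_{m\ \rm rough}}{V(W)\log m}\Big)c_n\,(F\mathcal W)(mn-1)\ll xL^{-D_*}.$$

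PROPOSITION 3.4 (Fouvry and Radziwiłł [5, Corollary 1.1]). *Fix $0<\eta\le10^{-3}$. Let $w$ be the Dirichlet convolution of a bounded sequence with the indicator of the primes in $(x^\eta,2x^\eta]$. For every $A$,*
$$\sum_{d\le x^{0.51}}\Big|\sum_{\substack{x<u\le2x\\u\equiv-1\ (d)}}w(u)-\frac1{\varphi(d)}\sum_{\substack{x<u\le2x\\(u,d)=1}}w(u)\Big|\ll xL^{-A}.$$

(The range in [5] is $x^\eta\le Q^{-11/12}x^{17/36-\varepsilon}$ for moduli of size $Q$. It includes all $Q\le x^{0.51}$.)

*Proof of Theorem 3.2.* By Kronecker–Weber, it suffices to find primes $p\equiv1\pmod q$ for a fixed even $q$. Choose an integer $j>1/\theta$ and put $\eta=1/(1000j)$. Let $z=x^\kappa$, where $\kappa>0$ is a small absolute constant to be fixed below. Take $\delta_1=\kappa/2$ and $D_*=2j+8$, and then choose $J$ as in Proposition 3.3.

Let $F$ be the indicator of the integers $u=q\ell gt$, where

- $\ell$ is a prime in $(x^\eta,2x^\eta]$;
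- $g$ is composed of band primes;
- $t$ is composed of primes in $(x^{2\eta},x^\theta]$.

Both propositions apply to $w=F\mathcal W$. Put $a(N)=w(N-1)$ if $x<N-1\le2x$, and $a(N)=0$ otherwise. Let $X=\sum a(N)$.

To bound $X$ from below, let $g$ have one prime from each band. Let $t$ be a product of $j-1$ primes in $(x^{1/j},2x^{1/j}]$ and one further prime which places $u$ in $(x,2x]$. This last prime has size $x^{1/j-\eta-o(1)}$, so it is allowed. The prime number theorem gives
$$X\gg_J xL^{-j-1}.\tag{3.1}$$

Put $f(d)=1/\varphi(d)$ if $(d,q)=1$, and $f(d)=0$ otherwise. On the support of $F$, every prime factor of $u/q$ is at least $\exp(L^{0.1})$. Removing the condition $(u,d)=1$ for $d$ prime to $q$ therefore has a negligible effect in Proposition 3.4, and
$$\sum_{d\mid N}a(N)=f(d)X+r_d,\qquad\sum_{d\le x^{0.51}}|r_d|\ll xL^{-A}.\tag{3.2}$$
Since $q$ is even, $\prod_{p\le y}(1-f(p))\sim\mathfrak S V(y)$ for a constant $\mathfrak S>0$.

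Let $\rho$ be the indicator of the integers with no prime factor $\le z$. The identity $\log=\Lambda*1$ gives
$$\sum_Na(N)\rho(N)\log N=\sum_pa(p)\log p+\Sigma_1+\Sigma_2+O_J(xL/z).\tag{3.3}$$
Here $\Sigma_1$ and $\Sigma_2$ are sums of $a(mn)\rho(n)\log m$ over primes $m$ and integers $n>1$, with $z<m\le x^{1/2}$ and $m>x^{1/2}$ respectively.

We apply the fundamental lemma of the sieve [8, Chapter 6] at level $x^{0.009}$. Write $\mathcal E$ for any quantity $O(\kappa^{-1}e^{-0.009/\kappa})+o(1)$, where the implied constant is absolute. By (3.1), (3.2) and Mertens' theorems,
$$\sum_Na(N)\rho(N)\log N=\mathfrak SX\Big(\frac{e^{-\gamma}}\kappa+\mathcal E\Big),\qquad\Sigma_1=\mathfrak SX\Big(e^{-\gamma}\Big(\frac1{2\kappa}-1\Big)+\mathcal E\Big).$$
For $\Sigma_1$ we sieve the multiples of each $m$ separately. The moduli $md$ that occur are distinct and less than $x^{0.51}$.

In $\Sigma_2$ we have $z<n\le3x^{1/2}$. We claim that $1_{m\ \rm prime}\log m$ may be replaced by $1_{m\ \rm rough}/V(W)$ at a cost of $o(X)$. Divide the range of $m$ into $O(L^{j+5})$ intervals of ratio at most $1+L^{-j-4}$. On the interval starting at $m_0$, replace the common factor $\log m$ in the difference by $\log m_0$, and replace the condition $x<mn-1\le2x$ by $x<m_0n\le2x$. Trivial estimates bound the total change by $O_J(xL^{-j-2})$. Proposition 3.3 bounds the sum of the resulting pieces by $O_J(xL^{j+6-D_*})=O_J(xL^{-j-2})$. By (3.1), this proves the claim.

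Now drop the condition $m>x^{1/2}$, by positivity, and sieve the multiples of each $n$ up to $W$. The moduli $nd$ are again distinct and less than $x^{0.51}$, so
$$\Sigma_2\le(\mathfrak S+o(1))X\sum_{z<n\le3x^{1/2}}\frac{\rho(n)}{\varphi(n)}+o(X).$$
Put $y=1/(2\kappa)$. The last sum tends to $\int_1^y\omega(t)\,dt=(y+1)\omega(y+1)-1$, where $\omega(t)=e^{-\gamma}+O(e^{-t})$ is Buchstab's function [17, Chapter III.6]. Hence
$$\Sigma_2\le\mathfrak SX\Big(e^{-\gamma}\Big(\frac1{2\kappa}+1\Big)-1+\mathcal E\Big).$$

Substitution in (3.3) gives $\sum_pa(p)\log p\ge\mathfrak SX(1+\mathcal E)$. For small enough $\kappa$ and large $x$, this exceeds $\mathfrak SX/2$. There are thus $\gg xL^{-j-2}$ primes $p\le3x$ with $p\equiv1\pmod q$ and $P^+(p-1)\le x^\theta$. Replacing $x$ by $x/3$ completes the proof. $\square$

## 4. Abelianisations of subgroups of finite index

In this section and the next, $G$ is finitely generated and virtually soluble of finite rank $\rho$, but not virtually nilpotent. Finitely generated soluble groups of finite rank are minimax, and hence nilpotent-by-abelian-by-finite [9, Chapters 5 and 10]. So there are $G_0$ and $U$ as in the introduction. Let $g_1,\dots,g_r$ be a basis of $G_0/U=\mathbb Z^r$.

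The $\mathbb Z[\mathbb Z^r]$-module $M=U/U'$ is Noetherian and of finite rank, so its torsion is finite. Put $V=M\otimes\mathbb Q$. Shrinking $G_0$ while keeping $U$, we may assume that $\mathbb Z^r$ centralises the torsion of $M$, and that its eigenvalues on $V$ generate a torsion-free group. This replaces $K$ by a subfield.

Write $V=V_1\oplus V_2$, where $V_1$ is the largest submodule on which $\mathbb Z^r$ acts unipotently. Then $V_2\ne0$. Otherwise $G_0/U'$ would be nilpotent, and so would $G_0$, by P. Hall's criterion.

Let $M_2$ be the preimage of $V_2$ in $M$. The group $\Gamma=(G_0/U')/M_2$ is finitely generated and nilpotent. Let $E\subset{\rm End}(V_2)$ be the $\mathbb Q$-algebra generated by $\mathbb Z^r$, and let $\mathfrak n$ be its nilradical. Define
$$b_0=\dim(\Gamma^{\rm ab}\otimes\mathbb Q)\ge1,\qquad d_0=\dim V_2/\mathfrak nV_2\ge1,\qquad D=b_0+d_0.$$
Let $G_e$ and $\Gamma_e$ be the preimages of $e\mathbb Z^r$ in $G_0$ and $\Gamma$.

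For a finitely generated abelian group $A$, let $t_j(A)$ be the least index of a subgroup with $j$ generators. A homomorphism $\phi:A_1\to A_2$ gives
$$t_j(A_2)\le|{\rm coker}\,\phi|\,t_j(A_1),\qquad t_j(A_1)\le|\ker\phi|\,t_j(A_2).$$
An exact sequence $A_1\to A\to A_2\to0$ gives $t_{i+j}(A)\le t_i(A_1)t_j(A_2)$.

PROPOSITION 4.1. *Let $B\le G$ have finite index $m$.*

(1) $t_D(B^{\rm ab})\le(2m)^C$.

(2) $t_{b_0}(B^{\rm ab})\le\exp(Cm)$.

(3) *If $p>C$ splits completely in $K$ and $p-1$ divides $e$, then $G_e$ maps onto $\mathbb F_p^D$.*

Part (2) is related to Nikolov's exponential bound for torsion in metabelian groups [11]. We first compare a subgroup with its product with $U$.

LEMMA 4.2. *Let $X$ have rank at most $\rho$, let $U_1\lhd X$ be nilpotent of class $c$, and let $B$ be a subgroup of index $t$ with $BU_1=X$. Then the kernel of $B^{\rm ab}\to X^{\rm ab}$ has order at most $t^{C(\rho,c)}$.*

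*Proof.* The subgroup $U_0=B\cap U_1$ is subnormal of index $t$ in $U_1$, so it contains all $t$th powers of elements of $U_1$. By multilinearity of commutators, $\gamma_i(U_1)/\gamma_i(U_0)\gamma_{i+1}(U_1)$ has exponent dividing $t^i$. Its order is therefore at most $t^{i\rho}$. Multiplying over $i\ge2$ bounds $|U_1':U_0'|$, and hence $|B'U_1':B'|$, by a power of $t$.

Modulo $U_1'$ we have $X'=B'[B,U_1]$ and $[B,U_1]^t\le[B,U_0]\le B'$. So $|X':B'U_1'|\le t^\rho$. The kernel in question has order at most $|X':B'|$. $\square$

*Proof of Proposition 4.1.* Let $e\le m$ be the index in $\mathbb Z^r$ of the image of $B\cap G_0$, and put $B_1=B\cap G_e$. Then $B_1U=G_e$ and $|G_e:B_1|\le m$, so $|B:B_1|\le Cm^{r+1}$. Lemma 4.2 gives
$$t_j(B^{\rm ab})\le(2m)^Ct_j(G_e^{\rm ab}).$$
There is an exact sequence
$$T_e\to G_e^{\rm ab}\to\Gamma_e^{\rm ab}\to0,\qquad T_e=M_2\Big/\sum_i(g_i^e-1)M_2.$$
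Lemma 4.2 with $X=U_1=\Gamma$ gives $t_{b_0}(\Gamma_e^{\rm ab})\le(2e)^C$. Thus (1) and (2) follow from
$$|T_e|\le\exp(Ce),\qquad t_{d_0}(T_e)\le(2e)^C.\tag{4.1}$$
In proving these bounds we may factor out the finite torsion and regard $M_2$ as a submodule of $V_2$.

The kernel of each eigencharacter on $V_2$ has infinite index in $\mathbb Z^r$. So some $g\in\mathbb Z^r$ has no root of unity as an eigenvalue on $V_2$. Let $f\in\mathbb Z[y]$ be a nonzero scalar multiple of its characteristic polynomial. The resultant $\prod_{\xi^e=1}f(\xi)$ is a nonzero integer of size at most $\exp(Ce)$. It lies in the ideal $(f,y^e-1)$, and so kills $T_e$. Since $T_e$ has rank at most $\rho$, the first bound follows.

For the second, take Jordan decompositions $g_i=s_iu_i$ in $E$. Let $R\subset E$ be the image of $\mathbb Z[\mathbb Z^r]$, and put $\widetilde R=R[u_1,\dots,u_r]$. This ring contains the $s_i^{\pm1}$. It is spanned over $R$ by the finitely many nonzero monomials $(u-1)^a=\prod_i(u_i-1)^{a_i}$, so $c\widetilde R\subset R$ for some integer $c>0$. Multiplication by $c$ maps $\widetilde RM_2$ into $M_2$ with finite cokernel. We may therefore replace $M_2$ by $\widetilde RM_2$.

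Choose a complement $W$ to $\mathfrak nV_2$ in $V_2$ which is stable under the $s_i$, and put $W_0=W\cap M_2$. The elements $u_i-1$ generate the ideal $\mathfrak n$. Hence $\sum_a(u-1)^aW_0$ is an $\widetilde R$-submodule spanning $V_2$. As $M_2$ is finitely generated, this submodule contains $c_1M_2$ for some integer $c_1>0$.

The finite binomial expansion
$$u_i=\sum_l\binom{1/e}{l}(u_i^e-1)^l$$
shows that $c_2e^{c_3}(u-1)^a\in\mathbb Z[u_1^e,\dots,u_r^e]$ for all $a$, with positive integers $c_2,c_3$ independent of $e$. On $T_e$, the element $u_i^e$ acts as $s_i^{-e}$, and so preserves the image of $W_0$. This image therefore contains $c_1c_2e^{c_3}T_e$, and has index at most $(2e)^C$. It is a finite quotient of a subgroup of $\mathbb Q^{d_0}$, so it has $d_0$ generators. This proves (4.1).

For (3), put $\overline V=V_2/\mathfrak nV_2$. Since $g-1$ is invertible on $\overline V$, we have $H^2(\mathbb Z^r,\overline V)=0$. The projection $M\to\overline V$ therefore extends to a $1$-cocycle $G_0\to\overline V$. Choose a basis of $\overline V$ from the image of $M_2$. As $G_0$ is finitely generated, the action and the cocycle can be reduced modulo every large prime $p$, and then $M_2$ maps onto $\mathbb F_p^{d_0}$.

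Each $g_i$ acts semisimply on $\overline V$, with eigenvalues in $K$. If $p$ is large and splits completely in $K$, the reduction of $g_i$ is diagonalisable over $\mathbb F_p$. So if $p-1$ divides $e$, then $G_e$ acts trivially, and the cocycle restricts to a homomorphism $G_e\to\mathbb F_p^{d_0}$. The group $G_e$ also maps onto $\mathbb Z^{b_0}$ through $\Gamma_e$, killing $M_2$. Together these maps give a surjection onto $\mathbb F_p^D$. $\square$

## 5. Soluble groups

For a subgroup $B$ of finite index in $G$, always write $m=|G:B|$. Let $\mathcal P(B)$ be the set of primes $p$ such that $B$ maps onto $\mathbb F_p^D$. Each of them divides $t_{b_0}(B^{\rm ab})$, so Proposition 4.1(2) gives $|\mathcal P(B)|\le Cm$. Define
$$S_\sigma(B)=\sum_{p\in\mathcal P(B)}p^{-\sigma},\qquad\beta=\inf\Big\{\sigma>0:\ \sup_B\frac{S_\sigma(B)}{\log2m}<\infty\Big\}.$$

LEMMA 5.1. (1) *We have $S_1(B)\ll\log2m$ and $0<\beta\le1$. If $K/\mathbb Q$ is abelian, then $\beta=1$.*

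(2) *If $\sigma>\beta$, then $S_\sigma(B)\le\log2m+O_\sigma(1)$.*

(3) *If $\sigma,\sigma'\ge\beta/2$ and $|\sigma-\sigma'|\le1/\log2m$, then $S_\sigma(B)\le CS_{\sigma'}(B)+1$.*

*Proof.* (1) The bound on $|\mathcal P(B)|$ gives $S_1(B)\ll\log2m$, and so $\beta\le1$. Let $\theta$ be admissible for $K$, and put
$$e=\prod_{\ell\le x^\theta}\ell^{\lfloor\log x/\log\ell\rfloor},$$
the product being over primes. Then $\log|G:G_e|\ll x^\theta\log x$. Every prime $p\le x$ with $P^+(p-1)\le x^\theta$ has $p-1\mid e$. Proposition 4.1(3) now gives $S_\sigma(G_e)\ge x^{1-\sigma-o(1)}$, so $\beta\ge1-\theta$. Apply Lemma 3.1 in general, and Theorem 3.2 in the abelian case.

(2) For $\beta<\sigma'<\sigma$ we have $S_\sigma(B)\le y+y^{\sigma'-\sigma}S_{\sigma'}(B)$. Take $y$ to be a large constant.

(3) For a suitable constant $C_1$, the primes $p>(2m)^{C_1}$ contribute at most $Cm(2m)^{-C_1\beta/2}\le1$. For the other primes, $p^{\sigma'-\sigma}\le\exp(C_1)$. $\square$

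LEMMA 5.2. *Let $k\ge0$ and $s=k+D-1+\sigma$.*

(1) *For $\sigma>0$ and every $B$, we have $\zeta_{G\times\mathbb Z^k}(s)\ge m^{-s}\exp(S_\sigma(B)/2)$.*

(2) *The series $\zeta_{G\times\mathbb Z^k}$ is majorised coefficientwise by $\sum_B\Phi_B$, where*
$$\Phi_B(s)=m^{-s}\zeta_{\mathbb Z^k}(s)\,\zeta_{B^{\rm ab}}(s-k).$$

(3) *For $\sigma\ge\beta/2$, we have $\Phi_B(s)\le(2m)^Cm^{-k}\exp(CS_\sigma(B))$, with $C$ independent of $k$ and $\sigma$.*

*Proof.* (1) For $p\in\mathcal P(B)$, the group $B\times\mathbb Z^k$ has at least $p^{k+D-1}$ normal subgroups of index $p$. Their intersections over distinct primes contribute at least $m^{-s}\prod_{p\in\mathcal P(B)}(1+p^{-\sigma})$.

(2) By Goursat's lemma, a subgroup of finite index in $G\times\mathbb Z^k$ is determined by its projections $B\le G$ and $\Lambda\le\mathbb Z^k$, its intersection $H\lhd B$ with $G$, and an epimorphism $\Lambda\to B/H$. In particular $B/H$ is abelian. The index of the subgroup is $m|\mathbb Z^k:\Lambda||B:H|$, and there are at most $|B:H|^k$ epimorphisms.

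(3) Put $A=B^{\rm ab}$ and $\tau=D-1+\sigma$. By Proposition 4.1(1), $A$ has a $D$-generator subgroup $A_1$ of index $t\le(2m)^C$. Given $H\cap A_1$, there are at most $t^\rho$ choices for $H+A_1$, and then at most $t^\rho$ choices for $H$. Hence $\zeta_A(\tau)\le t^{2\rho}\zeta_{A_1}(\tau)$.

The group $A_1\otimes\mathbb Z_p$ has $D$ generators, and $D-1$ suffice when $p\notin\mathcal P(B)$. The formula $\zeta_{\mathbb Z^d}(s)=\zeta(s)\cdots\zeta(s-d+1)$, applied prime by prime, gives
$$\zeta_{A_1}(\tau)\le\zeta_{\mathbb Z^{D-1}}(\tau)\prod_{p\in\mathcal P(B)}(1-p^{-\sigma})^{-1}\le C\exp(CS_\sigma(B)).$$
Finally, $\zeta_{\mathbb Z^k}(s)\le\prod_{i\ge2}\zeta(i)<\infty$, because $D\ge2$. $\square$

*Proof of Theorems 1.2 and 1.4.* Put $\alpha_k=k+D-1+\beta$. If $0<\sigma<\beta$, the lower bounds in Lemma 5.2(1) are unbounded as $B$ varies. Therefore
$$\alpha(G\times\mathbb Z^k)\ge\alpha_k\qquad\text{for every }k\ge0.\tag{5.1}$$
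There are at most $m^C$ subgroups of index $m$ in $G$. By Lemmas 5.1(2) and 5.2(3), the series $\sum_B\Phi_B(s)$ converges for every $\sigma>\beta$, once $k$ exceeds a bound independent of $\sigma$. This proves Theorem 1.2(1). We now distinguish two cases.

*Case 1: $S_\beta(B)\ll\log2m$.* Put $\varepsilon_B=c_0/\log2m$, where $c_0=(\beta\log2)/2$. Lemma 5.1(3) gives $S_{\beta-\varepsilon_B}(B)\ll\log2m$, and hence $\Phi_B(\alpha_k-\varepsilon_B)\le(2m)^Cm^{-k}$. The sum of the first $N$ coefficients of $\Phi_B$ is at most $N^{\alpha_k-\varepsilon_B}\Phi_B(\alpha_k-\varepsilon_B)$. For large $k$ it follows that
$$s_N(G\times\mathbb Z^k)\ll N^{\alpha_k}\sum_mm^{-3}\exp\Big(-\frac{c_0\log N}{\log2m}\Big)\ll N^{\alpha_k}e^{-2\sqrt{c_0\log N}}.$$
The last step uses $\log2m+c_0\log N/\log2m\ge2\sqrt{c_0\log N}$.

The zeta function thus converges at $\alpha_k$, so it cannot have a pole there. By Landau's theorem on Dirichlet series with nonnegative coefficients, it is not holomorphic there either.

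*Case 2: $S_\beta(B)/\log2m$ is unbounded.* Take a sequence of subgroups along which this ratio tends to infinity. Necessarily $m\to\infty$. Put $\varepsilon=1/\log2m$. Lemmas 5.1(3) and 5.2(1) give
$$\varepsilon\log\zeta_{G\times\mathbb Z^k}(\alpha_k+\varepsilon)\ge\frac{S_\beta(B)-1}{2C\log2m}-\alpha_k-\varepsilon\longrightarrow\infty.\tag{5.2}$$
No meromorphic function grows so fast. Moreover, if $s_N(G\times\mathbb Z^k)\le N^{\alpha_k}e^{\sqrt{\log N}}$ held for all large $N$, partial summation would give
$$\zeta_{G\times\mathbb Z^k}(\alpha_k+\varepsilon)\ll\int_0^\infty e^{\sqrt y-\varepsilon y}\,dy\ll\varepsilon^{-1}e^{1/(2\varepsilon)},$$
contrary to (5.2). This completes the proof of Theorem 1.2.

If $K/\mathbb Q$ is abelian, Lemma 5.1(1) shows that $\beta=1$ and that Case 1 applies. This proves Theorem 1.4. $\square$

Corollary 1.3 follows at once from Theorems 1.1 and 1.2.

*Proof of Theorem 1.5.* Put $h=n+r$ and take $U=M$ in Section 4. Since the action is diagonalisable, $\Gamma$ is abelian and $\mathfrak n=0$. Thus $D=h$, and (5.1) with $k=0$ gives $\alpha(G)\ge h$. By Landau's theorem it remains only to bound $s_N(G)$.

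Fix $\Lambda\le\mathbb Z^r$ of index $m$. The subgroups projecting onto $\Lambda$ contribute $m^{-s}Z_\Lambda(s)$ to $\zeta_G(s)$, where
$$Z_\Lambda(s)=\sum_{M_0}|{\rm Der}(\Lambda,M/M_0)|\,|M:M_0|^{-s}$$
and $M_0$ runs over the $\Lambda$-submodules of finite index in $M$. This series has an Euler product. There are $O(p^{j(n-1)})$ subgroups of index $p^j$ in $M$, so the coefficient of $p^{-js}$ is $O(p^{j(h-1)})$.

Choose a basis of $M\otimes\mathbb Q$ in $M$, and an integer $n_0$ with $\mathbb Z^n\subset M\subset\mathbb Z[1/n_0]^n$. Call $p$ *exceptional* if $p\mid n_0$, or if $\Lambda$ acts on $M/pM$ by scalars (when $r=1$) or trivially (when $r\ge2$).

For every other prime the coefficient of $p^{-s}$ is $O(p^{h-2})$. Indeed, if some element of $\Lambda$ is not scalar, there are only $O(p^{n-2})$ invariant hyperplanes. If $\Lambda$ acts by a nontrivial scalar character, then $r\ge2$ and each quotient of order $p$ has just $p$ derivations. The coefficient is then $O(p^n)$, and $n\le h-2$.

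Fix $g\in\mathbb Z^r$ whose nonzero powers all act nontrivially, and as nonscalars if $r=1$. Since $g^m\in\Lambda$, the exceptional primes other than those dividing $n_0$ all divide the numerator of one nonzero rational number. This number is an entry of $g^m-1$, or a difference of two diagonal entries. Its numerator has size at most $\exp(Cm)$, so there are at most $Cm$ exceptional primes.

Put $\varepsilon=1/(8\log2m)<1/4$. Comparing the exceptional primes with the first $Cm$ primes, on which $p^\varepsilon$ is bounded, we obtain
$$\log Z_\Lambda(h-\varepsilon)\le C+C\sum_{p\ \rm exceptional}p^{-1+\varepsilon}\le C+C\log\log3m.$$
Consequently
$$s_N(G)\le\sum_\Lambda(N/m)^{h-\varepsilon}Z_\Lambda(h-\varepsilon)\ll N^h\sum_\Lambda m^{-h}(\log3m)^C\exp\Big(-\frac{\log N}{8\log2m}\Big).$$
The last exponential is $O(m^{1/2}e^{-c\sqrt{\log N}})$. The sum $\sum_\Lambda m^{1/2-h}(\log3m)^C$ converges because $h-1/2>r$. This gives the required bound. $\square$

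We close with what remains of the rationality problem. The hypothesis that $K$ is abelian enters only through Theorem 3.2. If every $\theta\in(0,1)$ is admissible for every Galois number field, then $\alpha(G\times\mathbb Z^k)$ is rational for every finitely generated PSG group $G$ and all large $k$. Without the factor $\mathbb Z^k$, the exact power of $p$ dividing numbers such as $2^{p-1}-1$ appears to matter as well. We have no proof that $\alpha(G)$ is rational in that generality.
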